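\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tq}{\widetilde{q}}

\begin{document}

\title[Inhomogeneous Strichartz estimates]
{A short proof of inhomogeneous Strichartz estimates for fractional Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the sharp inhomogeneous Strichartz estimates of Cho, Koh and Seo
for $i\partial_tu+|\nabla|^\alpha u=F$ with radial $F$, in the whole range $2n/(2n-1)\leq\alpha<2$.
The proof is a $TT^*$ argument in which the intermediate space $L^2$ is replaced by a suitable $L^p$.
It needs no kernel estimate, no decomposition in space and no bilinear interpolation,
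and the endpoint $\alpha=2n/(2n-1)$ is not a separate case.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the Cauchy problem
\begin{equation*}
\begin{cases}
i\partial_tu+|\nabla|^\alpha u=F(x,t),\quad(x,t)\in\R^n\times\R,\\
u(x,0)=f(x),
\end{cases}
\end{equation*}
which for $1<\alpha<2$ comes from Laskin's fractional quantum mechanics \cite{L}.
Duhamel's formula splits the solution into two terms,
$$u(x,t)=e^{it|\nabla|^\alpha}f(x)-i\int_0^te^{i(t-s)|\nabla|^\alpha}F(\cdot,s)\,ds,$$
where $e^{it|\nabla|^\alpha}$ is the Fourier multiplier with symbol $e^{it|\xi|^\alpha}$.
Space-time bounds for these terms are called homogeneous and inhomogeneous Strichartz estimates.

For $\alpha=2$ such bounds go back to Strichartz \cite{Str}.
We refer to \cite{KT} for the homogeneous theory, and to \cite{K,F,V} for inhomogeneous estimates beyond it.
More is true for radial data than for general data (\cite{Sh,GW,CL}).
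In particular, for $n\geq2$, $\alpha>1$ and radial $f$, the estimate
\begin{equation}\label{homo}
\|e^{it|\nabla|^\alpha}f\|_{L^q_{x,t}}\lesssim\|f\|_{\dot H^\gamma},\quad\gamma=\frac n2-\frac{n+\alpha}q,
\end{equation}
holds when $(4n+2)/(2n-1)\leq q<\infty$ and fails for smaller $q$.
Composing \eqref{homo} with its dual and using the Christ--Kiselev lemma \cite{CK},
one gets inhomogeneous estimates with both exponents in this range.

Cho, Koh and Seo \cite{CKS} showed that the true threshold for the inhomogeneous estimate
is the smaller number $2(n+1)/n$.
Our purpose is to give a simple proof of their main theorem, which reads as follows.

\begin{thm}[\cite{CKS}]\label{thm}
Suppose that $n\geq2$, $2n/(2n-1)\leq\alpha<2$, and
\begin{equation}\label{range}
\frac1q,\frac1{\tq}<\frac n{2(n+1)},\qquad\frac1q+\frac1{\tq}=\frac n{n+\alpha}.
\end{equation}
Then every $F(x,t)$ which is radial in $x$ satisfies
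\begin{equation}\label{inhomo}
\Big\|\int_0^te^{i(t-s)|\nabla|^\alpha}F(\cdot,s)\,ds\Big\|_{L^q_{x,t}}\lesssim\|F\|_{L^{\tq'}_{x,t}}.
\end{equation}
\end{thm}

\begin{rk}
The conditions \eqref{range} are also necessary (\cite{CKS}).
They imply $2<q,\tq<\infty$, because $n/(n+\alpha)>n/(2n+2)$.
This is our only use of $\alpha<2$, so the proof gives \eqref{inhomo}
for every $\alpha\geq2n/(2n-1)$ and all finite $q,\tq$ satisfying \eqref{range}.
\end{rk}

Let us compare the methods.
After localizing in frequency, the proof in \cite{CKS} cuts both the source and the solution into dyadic annuli.
Each pair of annuli is estimated by interpolating a local homogeneous estimate from \cite{CL}
with a pointwise kernel bound.
That bound requires a two-term Bessel expansion with a differentiated remainder,
van der Corput's lemma and integration by parts, in a number of cases.
When $\alpha=2n/(2n-1)$ the resulting double sum diverges, and bilinear real interpolation is needed as well.
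Ovcharov \cite{O} and Schippa \cite{Sc} obtained related estimates by Foschi's method \cite{F},
which rests on a dispersive estimate and on Whitney and atomic decompositions.
The analogue of \eqref{inhomo} in \cite[Corollary 1]{Sc} allows spherical averages in place of radial symmetry,
but is stated for $\alpha$ near $2$ and $q$ near $2(n+\alpha)/n$.
Apart from \cite{CKS}, we know of no proof of the whole of Theorem \ref{thm}.

Our observation is that the interaction between source and solution does not have to be analyzed.
At unit frequency, and without the time truncation, the operator is essentially $TT^*$,
where $T$ acts on functions of $\rho=|\xi|$.
We estimate the two factors separately:
$$L^{\tq'}_{x,t}\xrightarrow{\ T^*\ }L^p_\rho\xrightarrow{\ T\ }L^q_{x,t}.$$
The choice $p=2$ gives only what follows from \eqref{homo}.
If $q$ is too small for \eqref{homo}, we take $p>2$, which helps $T$ at the expense of $T^*$.
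Both arrows are bounded as long as $p,p'<\min(q,\tq)$ and
$$\frac1p+\frac{2n+1}q\leq n,\qquad\frac1{p'}+\frac{2n+1}{\tq}\leq n.$$
Under the scaling condition in \eqref{range}, such a $p$ exists exactly when
$q,\tq>2(n+1)/n$ and $\alpha\geq2n/(2n-1)$.

\begin{rk}
The ingredients have earlier sources.
Masaki and Segata \cite[Proposition 2.5]{MS} derived inhomogeneous estimates for the Airy equation
by factoring through a Fourier--Lebesgue space and applying the Christ--Kiselev lemma.
Our bound for $T$ (Lemma \ref{radial}) is due to Shao \cite[Corollary 2.3]{Sh} for the paraboloid
off the critical line, and to Guo and Wang \cite{GW} on that line when $p=2$.
From \cite{Sh} we take the treatment of the Bessel remainder,
and the interpolation between Plancherel's theorem and the planar restriction theorem;
see also \cite[Appendix A]{KLOS}.
Weighted estimates like Lemma \ref{planar} were proved for the circle by Bloom and Sampson \cite{BS}
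and by Mandel \cite{M}, who reached the critical exponents by real interpolation, as we do.
None of these results is assumed below.
We use only textbook theorems, and include a proof of the planar restriction theorem.
\end{rk}

Section \ref{sec2} contains the proof of Theorem \ref{thm}.
The classical proof of the planar restriction theorem is recalled in Section \ref{sec3}.

\medskip

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $n$, $\alpha$ and the exponents.
The conjugate exponent of $p$ is $p'$, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
We put $I=[1/2,2]$ and $\|g\|_p=\|g\|_{L^p(I)}$.
By density we may assume that $F$ also lies in $L^1_t(L^1_x\cap L^2_x)$,
which justifies the uses of Fubini's theorem.

\section{Inhomogeneous Strichartz estimates}\label{sec2}

We begin with the standard reduction to a single frequency, as in \cite{CKS}. Set
$$WF=\int_\R e^{i(t-s)|\nabla|^\alpha}F(\cdot,s)\,ds.$$
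Fix $\phi\in C_c^\infty(1/2,2)$ with $\sum_{k\in\mathbb Z}\phi(2^{-k}\rho)=1$ for $\rho>0$,
and let $P_k$ be the multiplier with symbol $\phi(2^{-k}|\xi|)$.

\begin{prop}\label{prop}
Under the hypotheses of Theorem \ref{thm},
$$\|WP_kF\|_{L^q_{x,t}}\lesssim\|F\|_{L^{\tq'}_{x,t}}\quad\text{for all }k\in\mathbb Z.$$
\end{prop}

This implies the theorem.
Put $\widetilde P_k=P_{k-1}+P_k+P_{k+1}$, so that $P_k=P_k\widetilde P_k$.
As $1<\tq'<2<q<\infty$, the Littlewood--Paley theorem and Minkowski's inequality give the first and last steps in
\begin{equation}\label{full}
\|WF\|_{L^q_{x,t}}^2\lesssim\sum_k\|WP_k\widetilde P_kF\|_{L^q_{x,t}}^2
\lesssim\sum_k\|\widetilde P_kF\|_{L^{\tq'}_{x,t}}^2\lesssim\|F\|_{L^{\tq'}_{x,t}}^2.
\end{equation}
We use the Christ--Kiselev lemma in the following form (\cite{CK}, \cite[Lemma 2.4]{T}).
Let $K(t,s):X\to Y$ be a continuous family of bounded operators between Banach spaces, and let $\tq'<q$.
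If $F\mapsto\int_\R K(t,s)F(s)\,ds$ is bounded from $L^{\tq'}(\R;X)$ to $L^q(\R;Y)$,
then so is $F\mapsto\int_{-\infty}^tK(t,s)F(s)\,ds$,
and the norm grows at most by a factor depending on $q,\tq$.

Take $X=L^{\tq'}_{\rm rad}(\R^n)$, $Y=L^q(\R^n)$ and $K(t,s)=e^{i(t-s)|\nabla|^\alpha}\sum_{|k|\leq N}P_k$.
By \eqref{full} the hypothesis holds uniformly in $N$.
Letting $N\to\infty$ and using Fatou's lemma, we get \eqref{inhomo} with $\int_{-\infty}^t$ in place of $\int_0^t$.
The difference of these two integrals is $W(\chi_{\{s<0\}}F)$, which is covered by \eqref{full}.

\subsection{Proof of Proposition \ref{prop}}

The dilation $(x,t)\mapsto(2^kx,2^{k\alpha}t)$ shows that the norm of $WP_k$
is $2^{k(n-(n+\alpha)(1/q+1/\tq))}$ times that of $WP_0$.
This factor is $1$ by \eqref{range}, so we take $k=0$.

Let $b(z)=\int_{S^{n-1}}e^{iz\omega_1}d\omega$, a bounded real function of $z\geq0$.
Define an operator $T$ on functions on $I$, and its adjoint, by
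\begin{align*}
Tg(x,t)&=\int_Ie^{it\rho^\alpha}b(\rho|x|)g(\rho)\,d\rho,\\
T^*F(\rho)&=\iint e^{-is\rho^\alpha}b(\rho|y|)F(y,s)\,dy\,ds.
\end{align*}
Since $F(\cdot,s)$ is radial, its Fourier transform equals its own spherical mean. Hence
$$\int_\R e^{-is|\xi|^\alpha}\widehat{F(\cdot,s)}(\xi)\,ds=|S^{n-1}|^{-1}\,T^*F(|\xi|),\quad|\xi|\in I,$$
and Fourier inversion in polar coordinates gives
\begin{equation}\label{factor}
WP_0F=(2\pi)^{-n}|S^{n-1}|^{-1}\,T\big(\rho^{n-1}\phi\,T^*F\big).
\end{equation}
Both factors are handled by the next lemma, whose proof is in Subsection \ref{sub2}.

\begin{lem}\label{radial}
Let $n\geq2$, $\alpha>1$ and $2<q<\infty$. Then $\|Tg\|_{L^q_{x,t}}\lesssim\|g\|_p$ if
\begin{equation}\label{pq}
q'<p<q\quad\text{and}\quad\frac1p+\frac{2n+1}q\leq n.
\end{equation}
\end{lem}

Suppose that both $(p,q)$ and $(p',\tq)$ satisfy \eqref{pq}.
Then \eqref{factor}, the lemma for $(p,q)$, and the dual of the lemma for $(p',\tq)$ yield
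$$\|WP_0F\|_{L^q_{x,t}}\lesssim\|T^*F\|_p\lesssim\|F\|_{L^{\tq'}_{x,t}}.$$

So we only have to find $p$.
The requirement is symmetric in $(p,q)$ and $(p',\tq)$, so we may assume $q\leq\tq$. Take
$$\frac1p=\min\Big(\frac12,\ n-\frac{2n+1}q\Big).$$
The hypothesis $1/q<n/(2n+2)$ says that $n-(2n+1)/q>1/q$.
Thus $2\leq p<q\leq\tq$, which gives the first condition in \eqref{pq} for both pairs.
The second condition holds for $(p,q)$ by the choice of $p$.
Finally, the hypothesis $\alpha\geq2n/(2n-1)$ gives
$$\frac2{\tq}\leq\frac1q+\frac1{\tq}=\frac n{n+\alpha}\leq\frac{2n-1}{2n+1},$$
and therefore
$$\frac1{p'}+\frac{2n+1}{\tq}
=\max\Big(\frac12+\frac{2n+1}{\tq},\ 1-n+(2n+1)\Big(\frac1q+\frac1{\tq}\Big)\Big)\leq n.$$
This proves the proposition.\qed

\subsection{Proof of Lemma \ref{radial}}\label{sub2}

We compare $T$ with the extension operator of a plane curve,
$$Eg(r,t)=\int_Ie^{i(r\rho+t\rho^\alpha)}g(\rho)\,d\rho,\quad(r,t)\in\R^2.$$
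The substitution $\tau=\rho^\alpha$ and the Hausdorff--Young inequality in $t$ give
\begin{equation}\label{HY}
\sup_{r\in\R}\|Eg(r,\cdot)\|_{L^q(\R)}\lesssim\|g\|_{q'},\quad2\leq q<\infty.
\end{equation}
We also need a weighted bound, which is proved in Subsection \ref{sub3}.

\begin{lem}\label{planar}
Let $\alpha>1$, $2<q<\infty$ and $q'<p<q$. If $a>0$ and $2a\geq\frac1p+\frac3q-1$, then
$$\|(1+|r|)^{-a}Eg\|_{L^q(\R^2)}\lesssim\|g\|_p.$$
\end{lem}

We have $b(z)=(2\pi)^{n/2}z^{-\frac{n-2}2}J_{\frac{n-2}2}(z)$, and
$$J_\nu(z)=\sqrt{\frac2{\pi z}}\cos\Big(z-\frac{\nu\pi}2-\frac\pi4\Big)+O(z^{-3/2}),\quad z\geq\frac12$$
(see \cite[Chapter IV, \S3, Lemma 3.11]{SW}).
Consequently there is a constant $c=c(n)\in\mathbb C$ such that, for $r\geq0$ and $\rho\in I$,
$$(1+r)^{\frac{n-1}2}b(r\rho)=\rho^{-\frac{n-1}2}\big(ce^{ir\rho}+\overline ce^{-ir\rho}\big)+m_r(\rho),
\qquad|m_r(\rho)|\lesssim\frac1{1+r}.$$
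(For $r\leq1$ this only says that all terms are bounded.)
With $r=|x|$ and $h=\rho^{-\frac{n-1}2}g$, it follows that
$$(1+r)^{\frac{n-1}2}Tg(x,t)=c\,Eh(r,t)+\overline c\,Eh(-r,t)+E(m_rg)(0,t).$$
By \eqref{HY}, the last term has $L^q_t$ norm $\lesssim(1+r)^{-1}\|g\|_{q'}$.

Put $a=(n-1)(\frac12-\frac1q)>0$, so that $r^{n-1}(1+r)^{-\frac{(n-1)q}2}\leq(1+r)^{-aq}\leq1$.
Polar coordinates in $x$ now give
$$\|Tg\|_{L^q_{x,t}}\lesssim\|(1+|r|)^{-a}Eh\|_{L^q(\R^2)}+\|(1+r)^{-1}\|_{L^q(0,\infty)}\|g\|_{q'}.$$
The second term is $\lesssim\|g\|_p$ because $p>q'$.
So is the first, by Lemma \ref{planar}:
for our value of $a$, the inequality $2a\geq\frac1p+\frac3q-1$ is the second condition in \eqref{pq}.\qed

\subsection{Proof of Lemma \ref{planar}}\label{sub3}

Curvature enters only through the theorem of Fefferman and Zygmund (\cite{Fe,Z}), proved in Section \ref{sec3}.

\begin{lem}\label{FZ}
If $\alpha>1$, $4<q<\infty$ and $\frac1p+\frac3q=1$, then $\|Eg\|_{L^q(\R^2)}\lesssim\|g\|_p$.
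\end{lem}

Fix $2<q<\infty$, and write $\theta(p)=\frac1p+\frac3q-1$.
As $p$ runs over $(q',q)$, the number $\theta(p)$ decreases from $2/q$ to $4/q-1$.
Decreasing $a$ or $p$ only strengthens the claim of Lemma \ref{planar}.
We may therefore first decrease $a$, if necessary, so that $a<1/q$, and then decrease $p$ so that
$$2a=\theta(p).$$

Let $\Omega_R=[-R,R]\times\R$.
We claim that for \emph{every} $p\in(q',q)$ with $\theta=\theta(p)>0$,
\begin{equation}\label{strip}
\|Eg\|_{L^q(\Omega_R)}\lesssim R^{\theta(p)/2}\|g\|_p,\quad R>0.
\end{equation}
As $\theta<2/q<1$, we can define $p_0,q_0$ by
$$\frac1p=\frac\theta2+\frac{1-\theta}{p_0},\qquad\frac1q=\frac\theta2+\frac{1-\theta}{q_0}.$$
The definition of $\theta$ gives $1/p_0+3/q_0=1$, and $4/q-1<\theta<2/q$ gives $4<q_0<\infty$.
Hence $\|Eg\|_{L^{q_0}(\Omega_R)}\lesssim\|g\|_{p_0}$ by Lemma \ref{FZ},
while $\|Eg\|_{L^2(\Omega_R)}\lesssim R^{1/2}\|g\|_2$ by \eqref{HY}.
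The Riesz--Thorin theorem yields \eqref{strip}.

To pass from strips to the weight, consider the sublinear operator
$$Mg(R)=R^{-a-1/q}\|Eg\|_{L^q(\Omega_R)},\quad R>0.$$
Integrating in $R$ first, we find
$$\|Mg\|_{L^q(0,\infty)}^q=\frac1{aq}\iint_{\R^2}|r|^{-aq}|Eg(r,t)|^q\,dr\,dt,$$
so it suffices to show that $M$ is of strong type $(p,q)$. Set
$$\frac1{p_\pm}=\frac1p\pm2\varepsilon,\qquad\frac1{q_\pm}=\frac1q\mp\varepsilon,$$
with $0<\varepsilon<a$ so small that $q'<p_\pm<\min(q,q_\pm)$.
Since $\theta(p_\pm)/2=a\pm\varepsilon>0$, the estimate \eqref{strip} gives
$$Mg(R)\lesssim R^{-1/q_\pm}\|g\|_{p_\pm}.$$
Thus $|\{R>0:Mg(R)>\lambda\}|\lesssim(\|g\|_{p_\pm}/\lambda)^{q_\pm}$,
that is, $M$ is of weak types $(p_\pm,q_\pm)$.
By the Marcinkiewicz theorem (\cite[Theorem 6.28]{Fo}),
a sublinear operator of weak types $(p_\pm,q_\pm)$, with $1\leq p_\pm\leq q_\pm$ and $q_+\neq q_-$,
is of strong type on the open segment joining the points $(1/p_\pm,1/q_\pm)$.
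The midpoint of that segment is $(1/p,1/q)$.\qed

\section{Appendix}\label{sec3}

For completeness we give the classical proof of Lemma \ref{FZ} (\cite{Fe,Z}).

Let $D=\{(\rho,\eta)\in I^2:\rho<\eta\}$.
The map $(u,v)=(\rho+\eta,\rho^\alpha+\eta^\alpha)$ is injective on $D$,
since $v$ is strictly increasing in $\eta$ when $u$ is fixed.
Its Jacobian is $J=\alpha(\eta^{\alpha-1}-\rho^{\alpha-1})\gtrsim\eta-\rho$.
Changing variables, we have
$$(Eg(r,t))^2=2\iint e^{i(ru+tv)}\frac{g(\rho)g(\eta)}J\,du\,dv,$$
the integral being taken over the image of $D$.
Let $\mu=(q/2)'$, so that $1<\mu<2$.
We apply the Hausdorff--Young inequality in $\R^2$ and return to the variables $\rho,\eta$:
$$\|Eg\|_{L^q(\R^2)}^{2\mu}\lesssim\iint_D|g(\rho)g(\eta)|^\mu J^{1-\mu}\,d\rho\,d\eta
\lesssim\iint_{I^2}\frac{|g(\rho)|^\mu|g(\eta)|^\mu}{|\rho-\eta|^{\mu-1}}\,d\rho\,d\eta.$$
The Hardy--Littlewood--Sobolev inequality states that, for $0<\lambda<1$,
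$$\iint_{\R^2}\frac{|G(\rho)G(\eta)|}{|\rho-\eta|^\lambda}\,d\rho\,d\eta\lesssim\|G\|_{L^{2/(2-\lambda)}(\R)}^2.$$
With $\lambda=\mu-1$ and $G=\chi_I|g|^\mu$, it gives $\|Eg\|_{L^q(\R^2)}\lesssim\|g\|_{2\mu/(3-\mu)}$.
This is the assertion, because
$$\frac{3-\mu}{2\mu}=\frac32\Big(1-\frac2q\Big)-\frac12=1-\frac3q=\frac1p.$$

\end{document}
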